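\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\proof}{\noindent\textbf{Proof: }}
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}\medskip}
\def\tr{\mathop{\rm Tr}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\textsf{Exact surface energy of the $so(n)$ open spin chains\\[2mm]
with diagonal and non-diagonal boundaries}}

\vspace{5mm}
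Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the ground state energy of the antiferromagnetic $so(n)$ open
spin chain, for every $n\ge5$, up to a term which vanishes as the length tends
to infinity. Each end may carry any regular Hermitian diagonal reflection
matrix, and the two ends may be rotated independently, so that no
pseudo-vacuum need exist. We also prove that the ground state eigenvalue of
the transfer matrix converges to an explicit solution of the boundary
inversion relation. The proof uses no hypothesis on Bethe roots, strings or
zeros of the eigenvalues.
\end{abstract}

\section{Introduction}

A solution $R$ of the Yang--Baxter equation, together with two solutions of
the reflection equation
\begin{equation}
R_{12}(u-v)K_1(u)R_{12}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{12}(u-v),
\label{RE}
\end{equation}
defines an open spin chain with commuting transfer matrices \cite{Che,Skl}.
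The first physical quantity which feels the boundaries is the surface energy,
that is, the term of order one in the ground state energy of a long chain.

For the $so(n)$ chain \cite{ZZ,Resh}, Arnaudon, Avan, Cramp\'e, Doikou,
Frappat and Ragoucy \cite{A6} classified the diagonal solutions of (\ref{RE})
into three families D1, D2, D3 and computed the boundary corrections to the
densities of Bethe roots. Their computation assumes the form of the
eigenvalues and a pattern of roots, which includes strings when $n$ is odd. It
also makes the explicit hypothesis that the boundaries do not change the
nature of the ground state. It needs a pseudo-vacuum, and their conclusion
raises the problem of non-diagonal boundaries.

Later work has extended such computations. The surface energy for free ends
was obtained from root densities in \cite{FM}. Non-diagonal boundaries were
treated for $so(4)$ \cite{Li}, for the spin one chain \cite{Dong} and recently
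for $sp(4)$ \cite{Ji}, starting from numerically observed patterns of zeros.
Another route is the inversion relation \cite{Str}, extended to surface free
energies in \cite{OPB,ZB}, in which the absence of zeros from a strip is
assumed. The Bethe Ansatz for the ground state has been justified in rank one
\cite{YY,Koz,DC}, where the roots are real. We know of no published proof of a
surface energy formula for an $so(n)$ chain with $n\ge5$, even with free ends.

In this paper we prove such a formula for all $n\ge5$ and for every pair of
regular Hermitian boundary conditions taken from D1, D2, D3, in arbitrary
relative position (theorem \ref{main}). The two ends contribute additively.
The result depends neither on their relative position nor on the parity of the
length. It confirms the energies which follow from \cite{A6} in one range of
parameters and shows that the states considered there are excited in another.

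The proof has three parts. Sections 3 and 4 show that the inversion relation
gives an upper bound for \emph{all} eigenvalues, for complex boundary
parameters and for operator-valued reflection matrices. Section 5 shows that
the bound is attained for free ends. It combines reflection positivity
\cite{FILS}, the Perron--Frobenius theorem for positive maps \cite{EH} and the
classical complementary series argument. Section 6 transports this equality to
the other boundaries by the maximum principle, the logarithm of a spectral
radius being subharmonic \cite{Ves}. The solutions D3 have no continuous
parameter. We connect them to the identity through the operator-valued
solution of Isaev, Molev and Ogievetsky \cite{IMO}, evaluated in generalised
Verma modules. Section 7 passes from the transfer matrix to the energy.

\section{Generalities}

Fix $n\ge5$ and put $\kappa=n/2-1$. Let $V=\CC^n$, with real orthonormal basis
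$e_i$, and let $t$ be the transposition in this basis. Let $P$ be the
permutation, $\iota=\sum e_i\otimes e_i$ and
$Q=P^{t_1}=|\iota\rangle\langle\iota|$. We use
\[
R(u)=1-\frac Pu+\frac Q{u-\kappa},
\]
so that the sign of $u$ is opposite to that of \cite{A6}. The \emph{strip} is
$\Sigma=\{0\le\Re u\le\kappa\}$ and its \emph{centre line} is $\Re u=\kappa/2$.
The letters $C,c$ in estimates denote positive constants independent of the
length $N$.

\begin{definition}
We set
\begin{gather*}
\varphi_a(u)=\frac{2\kappa}{a}\,
\frac{\Gamma\big(\frac{a+\kappa+u}{2\kappa}\big)\Gamma\big(\frac{a+2\kappa-u}{2\kappa}\big)}
{\Gamma\big(\frac{a+u}{2\kappa}\big)\Gamma\big(\frac{a+\kappa-u}{2\kappa}\big)},
\qquad
\eta(a)=\sum_{j\ge0}\frac{(-1)^j}{a+j\kappa},\\
\omega(u)=n\,\frac{\varphi_\kappa(u)\varphi_{n/4}(u)}
{\varphi_{\kappa/2}(u)\varphi_{1/2}(u)},\qquad
\hat R(u)=\frac{u(u-\kappa)}{\kappa\,\varphi_1(u)\varphi_\kappa(u)}\,R(u).
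\end{gather*}
\end{definition}
One has $\varphi_a(0)=1$, $\varphi_a'(0)=2\eta(a)-1/a$ and
\begin{gather}
\varphi_a(\kappa-u)=\varphi_a(u),\qquad
\varphi_a(u)\varphi_a(-u)=1-\frac{u^2}{a^2},\label{phi1}\\
\varphi_a\varphi_{a+\kappa}=\Big(1+\frac ua\Big)\Big(1-\frac u{a+\kappa}\Big),\qquad
\varphi_a(u+\theta)\varphi_a(u-\theta)=
\Big(1-\frac{\theta^2}{a^2}\Big)\varphi_{a+\theta}(u)\varphi_{a-\theta}(u).
\label{phi2}
\end{gather}
For $\Re a>0$ the function $\varphi_a$ has no zero or pole in
$-\Re a<\Re u<\kappa+\Re a$. By Stirling's formula,
$|\varphi_a(u)|^{\pm1}\le C(1+|u|)$ on $\Sigma$ and
$\varphi_a(\kappa/2)=1+O(a^{-2})$, uniformly for $\Re a\ge a_0>0$. Also
$|\varphi_a(u)|\sim|u|/a$ as $\Im u\to\pm\infty$, for $a>0$. Finally
\[
\hat R(0)=P,\qquad \hat R(u)\hat R(-u)=1,\qquad \hat R(\kappa-u)=\hat R(u)^{t_1}.
\]

\begin{definition}\label{list}
A \emph{boundary condition} consists of a Hermitian matrix $A$, the reflection
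matrix $K(u)=g(u)(1+uA)(1-uA)^{-1}$, a function $\beta$ and a number $\delta$
from the following list. In each case $\Pi$ is a Hermitian projector.
\begin{enumerate}
\item[D1:] $n$ is even, $\Pi$ projects on a maximal isotropic subspace, $\xi>0$:
\[
A=\frac\Pi\xi,\qquad g=1-\frac u\xi,\qquad\beta=\varphi_\xi,\qquad\delta=-\eta(\xi).
\]
\item[D2:] $\Pi$ projects on an isotropic line, $\xi+\xi'=\kappa-1$ and
$1/\xi>1/\xi'$:
\[
A=\frac\Pi\xi+\frac{\Pi^t}{\xi'},\quad
g=\Big(1-\frac u\xi\Big)\Big(1-\frac u{\xi'}\Big),\quad
\beta=\varphi_\xi\varphi_{-\xi'},\quad\delta=\eta(\xi+1)-\eta(\xi).
\]
Either $\xi>\kappa-1$, or $0<\xi<\xi'$. We call the second case D2$'$.
\item[D3:] $\Pi$ is real, of rank $0\le q<n/2$, with $q$ even if $n$ is even,
and $\xi=n/4-q/2$:
\[
A=\frac\Pi\xi,\qquad g=\frac{1-u/\xi}{1-4u/n},\qquad
\beta=\frac{\varphi_\xi}{\varphi_{n/4}},\qquad\delta=\eta(n/4)-\eta(\xi).
\]
\end{enumerate}
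\end{definition}
Up to normalisation, these are all the $O(n)$ conjugates of the diagonal
solutions of \cite{A6} which have real parameters and satisfy $K(0)=1$. The
free end $K=1$ is D3 with $q=0$. The point $\xi=\xi'$ of D2 is D3 with $q=2$.

Given two boundary conditions, labelled $\pm$, we define on $V^{\otimes N}$
\begin{gather}
H=\sum_{j=1}^{N-1}\Big(P_{j,j+1}-\frac1\kappa Q_{j,j+1}\Big)-A^-_1-A^+_N,\\
t(u)=\tr_0K_0^+(\kappa-u)^t\,T_0(u)\,K^-_0(u)\,\hat T_0(u),\label{t}
\end{gather}
where $T_0=\hat R_{0N}\cdots\hat R_{01}$ and
$\hat T_0=\hat R_{01}\cdots\hat R_{0N}$. These operators commute \cite{Skl},
and $t(u)^\dagger=t(\bar u)$. An \emph{eigenvalue} will always mean the
function of $u$ given by a common eigenvector.

\begin{theorem}\label{main}
For any two boundary conditions, the lowest eigenvalue of $H$ satisfies, as
$N\to\infty$,
\[
E_0(N)=Ne_\infty+e_s+\delta^++\delta^-+o(1),
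\]
where
\[
e_\infty=1-2\eta(1)-2\eta(\kappa),\qquad
e_s=\eta(\half)+\eta(\kappa/2)-\eta(\kappa)-\eta(n/4)-1 .
\]
Moreover, for any choice of ground states among the common eigenvectors, the
eigenvalue of $t(u)$ tends to $\omega(u)\beta^+(u)\beta^-(u)$. The convergence
is locally uniform in the interior of $\Sigma$ away from the points
$(\kappa\pm1)/2$.
\end{theorem}

\section{Bounds on the monodromy matrices}

\subsection{Yangian modules}

By a \emph{module} we mean a finite-dimensional representation $W$ of the
Yangian of $so(n)$, given by its Lax matrix $L(u)\in\End(W\otimes V)$. The
matrix is multiplied by a scalar function such that
$L(u+\kappa)^{t_V}=\pm L(u)^{-1}$. The module $W(\theta)$ has matrix
$L(u+\theta)$, and $W\otimes W'$ has matrix $L_WL_{W'}$. We write
$T_W=L_N\cdots L_1$ and $\hat T_W=L_1\cdots L_N$. Their \emph{entries}, taken
in $W$, are operators on $V^{\otimes N}$. A module is \emph{unitary} if $L(u)$
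is unitary for $\Re u=0$, for some scalar product on $W$. Unitary modules are
semisimple.

The module $V$, with $L=\hat R$, is unitary. So are the spin modules $S$
(written $S_\pm$ for even $n$), with
\begin{equation}
L_S(u)=\frac{u-\kappa/2-\Omega}{(n/4)\,\varphi_{n/4}(u)}.\label{LS}
\end{equation}
Here $\Omega$ is the split Casimir operator, normalised to be $P-Q$ on
$V\otimes V$. The numerator of (\ref{LS}) has eigenvalues $u\pm n/4$.

The symmetric traceless tensors $Z_0=\ker R(1)$ form a submodule of
$V(\half)\otimes V(-\half)$. The space $M=\ker Q$ is a submodule of
$V(\kappa/2)\otimes V(-\kappa/2)$, with trivial quotient. The vector $\iota$
spans a trivial submodule of the product in the opposite order. Put
\[
r=\lceil\kappa\rceil,\qquad y_a=\half\ \ (a<r),\qquad
y_r=\half(\kappa+1-r),\qquad y'=\half-y_r .
\]
Thus $(y_r,y')$ is $(\frac12,0)$ for even $n$ and $(\frac14,\frac14)$ for odd
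$n$. Let
$\cV_a=V(\frac{a-1}2)\otimes V(\frac{a-3}2)\otimes\cdots\otimes V(\frac{1-a}2)$.
Let $V_a$ be its quotient by the sum of the submodules $Z_0$ of all
neighbouring pairs, and $V_0=\CC$. We use the following known facts, for
$1\le a\le r$.

\begin{itemize}
\item[(Y1)] $V_a$ is irreducible and restricts to
$\Lambda^aV\oplus\Lambda^{a-2}V\oplus\cdots$ under $so(n)$. The product of $R$
matrices which reverses the order of the factors embeds it in the reversed
tensor product. It is a composition factor of $S(\theta)\otimes S'(-\theta)$,
$\theta=(\kappa-a)/2$, for suitable spin modules $S,S'$ \cite{CP,AMR}. It is
fundamental for $a<r$. The module $V_r$ is $S_+\otimes S_-$ for even $n$, and
the Kirillov--Reshetikhin module of twice the spin weight for odd $n$.
\item[(Y2)] The following modules are irreducible \cite{CP,OS,Her}:
$V_a(y)\otimes V_a(-y)$ for $0\le y<y_a$; $S_\pm(y)\otimes S_\pm(-y)$ for
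$0\le y<\half$; and $V_{a-1}\otimes V_{a+1}$ for $a<r$.
\item[(Y3)] ($T$-system \cite{Nak,Her}.) For $a<r$, $V_{a-1}\otimes V_{a+1}$ is
a composition factor of $V_a(\half)\otimes V_a(-\half)$. In the commutative
Grothendieck ring,
\begin{align*}
[S_\pm(\half)][S_\pm(-\half)]&=[V_{r-1}]+[Z_\pm]&&(n\mbox{ even}),\\
[V_r(\tfrac14)][V_r(-\tfrac14)]&=[V_{r-1}(\tfrac14)][V_{r-1}(-\tfrac14)]+[Z]&&(n\mbox{ odd}),
\end{align*}
where $Z_\pm$ and $Z$ are the irreducible factors containing the highest weight.
\end{itemize}
Statements proved for quantum loop algebras pass to Yangians by \cite{GTL}. The
scalar normalisations cause no difficulty. Two normalisations of one
representation differ by a function $\psi$ with $\psi(u)\psi(u+\kappa)=\pm1$.
In the identifications above $\psi$ is rational by (\ref{phi2}), so it is a
constant of modulus one, which we ignore.

\begin{lemma}\label{unit}
Let $W$ be unitary, and let $W_y=W(y)\otimes W(-y)$ be irreducible for
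$0\le y<y_0$. Then $W_y$ is unitary for these $y$, and the composition factors
of $W_{y_0}$ are unitary. In particular $V_a$, $Z_0$, $Z_\pm$ and $Z$ are
unitary.
\end{lemma}
\proof The Hermitian dual of a module has matrix $(L(-\bar u)^\dagger)^{-1}$.
The dual of $W_y$ is $W_{-y}$, which is isomorphic to $W_y$ for $y<y_0$. Hence
$W_y$ has a unique invariant Hermitian form equal to $1$ on the highest vector.
This form is non-degenerate, continuous in $y$ and positive at $y=0$, so it is
positive.

In orthonormal bases, $L_{W_y}$ is a scalar function, continuous in $y$, times
a polynomial in $u$ of bounded degree. The coefficients are bounded, by
unitarity on $\Re u=0$. A subsequence therefore converges as $y\to y_0$. The
limit is a unitary module with the same character as $W_{y_0}$, hence with the
same composition factors.

If $V_{a-1}$ and $V_a$ are unitary, it follows that $V_{a-1}\otimes V_{a+1}$ is
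unitary. By (Y1), $V_{a+1}$ is its own Hermitian dual. Its invariant form must
then be definite.\finproof

\begin{lemma}\label{lines}
Let $W$ be unitary, with $L$ holomorphic and bounded on $\Sigma$. The entries
of $T_W(u)$ and $\hat T_W(u)$ have norm at most $1$ on $\Sigma$. If $L(u_0)=0$
for some $0<u_0<\kappa$, their norm is at most
\[
\left|\frac{\sin(\pi(u-u_0)/2\kappa)}{\sin(\pi(u+u_0)/2\kappa)}\right|^N .
\]
\end{lemma}
\proof On $\Re u=0$ the matrix $T_W$ is unitary. On $\Re u=\kappa$ each
$L^{t_W}$ is unitary, and hence so is $T_W^{t_W}$. The Phragm\'en--Lindel\"of
principle gives the first bound. For the second, divide by the $N$th power of
the ratio of sines, which has modulus one on $\partial\Sigma$.\finproof

\begin{lemma}\label{zero}
The Lax matrices of $Z_0$, $Z_\pm$, $Z$ are holomorphic and bounded on
$\Sigma$. The first vanishes at $u=\half$, and the others at $u=\kappa/2$.
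\end{lemma}
\proof These modules are subquotients of products of $V$'s or $S$'s shifted by
at most $\half$, which gives the first claim. For $Z_0$, note that
$\hat R_{10}(1)\hat R_{20}(0)=P_{20}\hat R_{12}(1)$.

Take a weight basis of $V$, and let $\lambda_i(u)$ be the eigenvalues of the
$L_{ii}(u)$ on the highest vector $v_0$. For the numerator of (\ref{LS}) they
are $x\pm\half$ and, if $n$ is odd, $x$, where $x=u-\kappa/2$. Now $Z_\pm$ is
the highest factor of $S_\pm(\half)\otimes S_\pm(-\half)$, and $Z$ that of
$S(\half)\otimes S\otimes S\otimes S(-\half)$. So all their $\lambda_i$ vanish
at $x=0$.

Consider the numbers
$\langle v_0|L_{i_1j_1}(u_1)\cdots L_{i_pj_p}(u_p)|v_0\rangle$. For each choice
of indices, permute the factors into the order lowering, diagonal, raising.
The result is zero or a product $\prod_l\lambda_{i_l}(u_l)$. The $RLL$ relation
expresses the permuted numbers through the original ones by a square matrix.
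This matrix is rational in the differences $u_l-u_m$ and tends to $1$ when they
are large, so it is generically invertible. Hence the original numbers vanish
when one $u_l$ equals $\kappa/2$ and the others are generic. By irreducibility,
$L(\kappa/2)=0$.\finproof

\subsection{The remainder in the inversion relation}

\begin{proposition}\label{small}
There is a product $\cX=V(c_1)\otimes\cdots\otimes V(c_{2r-2})$, with real
$|c_j|\le(\kappa-1)/2$, such that for all $N$ and all real $\lambda$
\begin{equation}
\|T_{M\otimes\cX}(\kappa/2+i\lambda)\|\le CN^C\exp\big(-cNe^{-\pi|\lambda|/\kappa}\big).
\label{sm}
\end{equation}
\end{proposition}
\proof All modules in this proof have Lax matrices bounded on the centre line.
Call one \emph{small} if its monodromy obeys a bound (\ref{sm}). A module is
small if and only if its composition factors are: in a product of $N$ block
triangular matrices, each term contains a bounded number of off-diagonal
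blocks. The product of a small module with a module of bounded monodromy is
small. By lemmas \ref{unit}--\ref{zero}, the modules $Z_\pm$, $Z$, and
$Z_0(\theta)$ for real $|\theta|\le(\kappa-1)/2$, are small.

Write $\equiv$ for equality modulo small irreducible classes. Then
$[\cV_a(y)]\equiv[V_a(y)]$ whenever all the shifts in $\cV_a(y)$ lie in
$[-\kappa/2,\kappa/2]$. For both parities of $n$, (Y3) now gives
\[
[\cV_r(y_r)][\cV_r(-y_r)]\equiv[\cV_{r-1}(y')][\cV_{r-1}(-y')].
\]
Let $\cX=\cV_{r-1}(y')\otimes\cV_{r-1}(-y')$. The left side has the same
factors as $\cX$, together with $V(\pm\kappa/2)$. It therefore equals
$[M\otimes\cX]+[\cX]$. Thus $[M\otimes\cX]\equiv0$, and every composition
factor of $M\otimes\cX$ is small.\finproof

\section{Fusion and the upper bound for the eigenvalues}

We now allow the entries of $K$ to be operators on a boundary space, with
different spaces at the two ends. Put $k(u)=\sum K_{ij}(u)\,e_i\otimes e_j$.

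\begin{definition}
A solution $K$ of (\ref{RE}) is \emph{admissible} if $(u-n/4)K(u)$ is a
polynomial, $K(0)=1$, $K(u)K(-u)=D(u)$ is a scalar, and
\begin{equation}
R(2u-\kappa)\,k(u)=\rho(u)\,P\,k(\kappa-u),\qquad
\rho(u)=\frac{u(2u-\kappa+1)}{(2u-\kappa)(u-\kappa)}.\label{C}
\end{equation}
It is \emph{Hermitian} if $K(u)^\dagger=K(\bar u)$.
\end{definition}
Condition (\ref{C}) says that
\begin{equation}
K(u)=\mathsf a(u)+u\,\mathsf b(u)+u(2u-\kappa+1)\,\mathsf c(u),\label{abc}
\end{equation}
where the matrices $\mathsf a,\mathsf b,\mathsf c$ are respectively scalar,
antisymmetric and symmetric traceless, and each is invariant under
$u\to\kappa-u$. In this form it is readily checked for D1, D2, D3, for complex
parameters as well.

By crossing of $\hat R$, the transfer matrix (\ref{t}) is
\begin{equation}
t(u)=\langle k^+(\kappa-u)|\,T_1(u)T_2(\kappa-u)\,|k^-(u)\rangle,\label{rows}
\end{equation}
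the pairing being bilinear. Insert $R(\kappa-2u)R(2u-\kappa)=\rho(u)\rho(\kappa-u)$
and use the $RTT$ relation and (\ref{C}). This gives $t(\kappa-u)=t(u)$. In
particular the two ends play the same role.

The only possible poles of $t$ in $\Sigma$ are simple ones at $(\kappa\pm1)/2$.
By (\ref{C}), the residue of $k^-$ at $n/4=(\kappa+1)/2$ lies in $Z_0$. Hence,
by lemmas \ref{lines} and \ref{zero}, \emph{the residues of $t$ are
exponentially small in $N$}.

We recall the fusion procedure \cite{Skl,MN}. For $\cW=\bigotimes_jV(c_j)$ put
$z_j=u+c_j$, $\cW^\vee=\bigotimes_jV(-c_j)$ and
$K_\cW(u)=\prod_j\big(K_j(z_j)\prod_{l>j}\hat R_{jl}(z_j+z_l)\big)$, with indices
increasing from left to right. Then
\begin{equation}
\prod_jt(z_j)=\tr_\cW K^+_{\cW^\vee}(\kappa-u)^t\,T_\cW(u)\,K^-_\cW(u)\,\hat T_\cW(u).
\label{fus}
\end{equation}
Each of the four factors is intertwined by the exchange operators
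$P\hat R(c_j-c_{j+1})$. They therefore act on every subquotient $W$ defined by
kernels and images of these operators. The resulting traces $t_W(u)$ commute,
are additive in $W$, and satisfy $t_{W\otimes W'}=t_Wt_{W'}$.

On the trivial quotient of $V(\kappa/2)\otimes V(-\kappa/2)$, equation (\ref{C})
gives
\[
\langle\iota|K_1(v+\kappa)R(2v+\kappa)K_2(v)=\rho(\kappa+v)D(v)\langle\iota| .
\]
Similarly the other end gives $\rho(\kappa-v)D^+(v)$. The two scalar factors of
$\hat R$ multiply to $4v^2/(4v^2-1)$, and
$4v^2\rho(\kappa+v)\rho(\kappa-v)/(4v^2-1)=\omega(v)\omega(-v)$. We obtain the
inversion relation
\begin{equation}
t(v)\,t(-v)=\omega(v)\omega(-v)D^+(v)D^-(v)+t_M(v+\kappa/2).\label{inv}
\end{equation}

\begin{proposition}\label{upper}
Let $K^\pm$ be admissible and of bounded degree, with coefficients of norm at
most $N^C$. Let $\beta$ be a constant times a product of boundedly many factors
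$\varphi_a^{\pm1}$, with $\Re a\ge a_0>0$, such that
$|D^+D^-(i\lambda)|\le|\beta(i\lambda)\beta(-i\lambda)|$ for real $\lambda$.
Then every eigenvalue $f$ of $\bt=t/(\omega\beta)$ satisfies
\[
|f(z)f(\bar z)|\le1+O(N^{-1/9})
\]
at each interior point $z\ne(\kappa\pm1)/2$ of $\Sigma$. The error is uniform
in $K^\pm$, $\beta$ and $f$.
\end{proposition}
\proof Let $\tilde f$ be $f$ minus its polar parts. At distance at least $1/N$
from the poles, $f-\tilde f=O(e^{-cN})$. By (\ref{rows}) and lemma \ref{lines},
$|\tilde f(u)|\le(N|1+u|)^C$ on $\Sigma$. We may assume
$|\tilde f(z)\tilde f(\bar z)|\ge\half$. Then
$h=C\log(N|1+u|)-\log|\tilde f|$ is non-negative and superharmonic, with
$h(z)=O(\log N)$. The Riesz representation of $h$, with the explicit Green
function and Poisson kernel of the strip, gives for each fixed $0<x<\kappa$
\[
\int h(x+i\lambda)\,e^{-2\pi|\lambda|/\kappa}\,d\lambda\le C\,h(z)=O(\log N).
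\]
Let $I$ be the interval $e^{\pi|\lambda|/\kappa}\le N^{1/8}$. Outside a subset
of $I$ of measure $O(N^{-1/4}\log N)$, we thus have $|\lambda|\ge1/N$ and
$|f(\kappa/2+c_j+i\lambda)|\ge e^{-\sqrt N}$ for all the shifts $c_j$ of $\cX$.

For these $\lambda$, the fused reflection matrices in $t_{M\otimes\cX}$ are
$O(N^C)$, because their poles are real. By proposition \ref{small},
\[
\Big\|t_M(\kappa/2+i\lambda)\prod_jt(\kappa/2+c_j+i\lambda)\Big\|\le N^Ce^{-cN^{7/8}}.
\]
Dividing by the eigenvalues of the last factors and using (\ref{inv}), we find
$|f(i\lambda)f(-i\lambda)|\le1+O(e^{-\sqrt N})$. By crossing, the same holds on
the other edge of $\Sigma$.

Now bound the subharmonic function $\log|\tilde f(u)\tilde f(\bar u)|$ at $z$
by its Poisson integral. The density of harmonic measure is
$O(e^{-\pi|\lambda|/\kappa})$. The rest of the boundary therefore contributes
$O(N^{-1/8}\log N)$.\finproof

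Only products of a bounded number of entries of $K^\pm$ occur in this proof. If
a boundary space is infinite-dimensional, it is enough that such products be
$O(N^C)$ on the subspace which contains the eigenvector.

\section{Free boundaries}

\begin{proposition}\label{free}
If $K^\pm=1$ and $N$ is even, $t(\kappa/2)/\omega(\kappa/2)$ has spectral radius
at least $1$.
\end{proposition}

The proof occupies this section. We introduce inhomogeneities, replacing $u$ by
$u-i\theta_j$ in $T$ and by $u+i\theta_j$ in $\hat T$. The
$\theta_j=\theta_{N+1-j}$ are small and real, and the numbers $\pm\theta_j$,
$j\le N/2$, are distinct. The fusion relations are unchanged. By continuity it
suffices to prove the proposition for this chain.

\subsection{Positivity}

Let $U_W=T_WK_W\hat T_W$ be built on the first $N/2$ sites. Let $U'_W$ be built
in the same way on the other sites, taken in reversed order, from the matrices
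$L^{t_W}$ and $K_{W^\vee}(\kappa-u)$. Here $W^\vee$ has Lax matrix
$L(\kappa-u)^{t_W}$. Then
\[
t_W=\sum_{i,j}(U_W)_{ij}\otimes(U'_W)_{ij}.
\]
The Yang--Baxter equation gives
\begin{equation}
L(u-v)K_W(u)L(u+v)=L(u+v)K_W(u)L(u-v).\label{REW}
\end{equation}
If $W$ is irreducible, (\ref{REW}) has at most one rational solution, up to a
scalar function. Indeed, putting $v=u-w$ and letting $u\to\infty$ shows that
the leading coefficient of any solution commutes with $L(w)$ and is therefore a
scalar.

Let $W$ be irreducible and unitary. In an orthonormal basis
$L(\kappa-u)^{t_W}=\overline{L(\bar u)}$. By uniqueness, on the centre line
$U'_W=\gamma\,\overline{U_W}$ for a scalar $\gamma(u)$. Identify $V^{\otimes N}$
with $\End(V^{\otimes N/2})$. On the centre line, $t_W$ becomes
\begin{equation}
X\mapsto\gamma\sum_{i,j}(U_W)_{ij}\,X\,(U_W)_{ij}^\dagger,\label{CP}
\end{equation}
a multiple of a completely positive map. For $W=V$ we have $\gamma=1$.

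The entries of $U_V(u)$ generate $\End(V^{\otimes N/2})$. To see this at
$\theta=0$, note that $\partial_uU_V(0)$ is, up to constants, the sum of the
$P-Q/\kappa$ along the half chain with the auxiliary space added as a last
site. Its off-diagonal entries are the $E_{ji}-E_{ij}/\kappa$ at site $N/2$.
Since $\kappa\ne1$, they generate all operators at that site, and one continues
site by site. By analyticity, finitely many points $u$ of the centre line
suffice, and the property persists for small $\theta$.

The sum of the corresponding maps $t(u)$ is thus an irreducible positive map.
By \cite{EH}, its spectral radius is a simple eigenvalue with a positive
definite eigenvector $\Psi$. This $\Psi$ is an eigenvector of every $t_W$. Let
$F_a(u)$ be the eigenvalue of $t_{V_a}(u)/\prod_j\omega(z_j)$ on $\Psi$, with
$F_0=1$, and let
\[
\Sigma_a=\{|\Re u-\kappa/2|<y_a\}.
\]
For $u\in\Sigma_a$ all the $z_j$ are interior to $\Sigma$. As
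$\Im u\to\pm\infty$, $|F_a|$ tends to $\dim V_a$.

\subsection{Absence of zeros}

\begin{lemma}\label{nozero}
$F_a$ has no zero in $\Sigma_a$, for $1\le a\le r$.
\end{lemma}
\proof Let $W=V_a$, $u_0=\kappa/2+i\lambda$ and $0\le y<y_a$.

\emph{Step 1.} Divide $K_W(u)$ and $K_{W^\vee}(\kappa-u)$ by scalar functions so
that they are finite and non-zero at $u_0\pm y$. We claim that the resulting
$t_W$ does not vanish on $\Psi$ at these points. Apply (\ref{CP}) at $u_0$, to
$W$ if $y=0$ and to the irreducible unitary module $W_y$ if $y>0$. In the second
case the eigenvalue is the product of the two values in question. Since $\Psi$
is positive definite, it is enough to show that both fused reflection matrices
are finite and non-zero, and that $U\ne0$.

By (Y1), $L_W$ can fail to be invertible in $\Sigma_a$ only at the real points
$(a+1)/2$ and $\kappa-(a-1)/2$, whose sum is $\kappa+1$. It never vanishes in
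$\Sigma_a$, as its diagonal element on $e_1\wedge\cdots\wedge e_a\otimes e_{a+1}$
shows.

If $\lambda\ne0$, the reflection matrices are products of $\hat R$'s at
non-real arguments and are invertible. At most one of the factors
$L_W(u_0\pm y\pm i\theta_j)$ is singular, so $U\ne0$.

If $\lambda=0$, all these factors are invertible, and the case $y=0$ is
settled. For $y>0$ we have $K_{W_y}=K_W(u_0+y)\,{\cal R}\,K_W(u_0-y)$. Here
${\cal R}^{t_1}$ is the fused $R$ matrix of $W^\vee(-2i\lambda)\otimes W$, and
the corresponding factor at the other end is the transpose of its inverse. Now
$W^\vee\simeq W$ by (Y1), and $W\otimes W$ is irreducible. After moving a scalar
from one factor to the other, both are therefore finite and invertible at
$\lambda=0$. Since
$(K_1{\cal R}K_2)^{t_1}={\cal R}^{t_1}K_1^tK_2\ne0$, the claim follows.

\emph{Step 2.} It remains to show that the orders of vanishing of $K_W(u)$ and
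$K_{W^\vee}(\kappa-u)$ have a non-positive sum at each point of $\Sigma_a$. On
$\Lambda^aV$ these matrices act by scalars, whose product is
\[
\prod_{j<l}\Big(1+\frac1w\Big)\Big(1+\frac1{2\kappa-w}\Big)
\frac{(w-\kappa)^2}{(w-\kappa)^2-1},\qquad w=z_j+z_l .
\]
In $\Sigma_a$ this can vanish only at $u=\kappa/2$. Its order there is
$2m_0-m_1-m_{-1}$, where $m_d$ counts the pairs $j<l$ with $c_j+c_l=d$. This
order is $0$ for odd $a$ and $2$ for even $a$.

Let $a$ be even. The spinor $R$ matrix $R_{SS'}(w)$ acts on the components
$\Lambda^bV$ of $S\otimes S'$ by scalars $\sigma_b$, with \cite{SW}
\[
\frac{\sigma_b}{\sigma_{b+2}}=\pm\frac{w+\kappa-b}{w-\kappa+b}.
\]
By the $RLL$ relation, and because the values of $L_S$ commute, $R_{SS'}(2u)$
solves (\ref{REW}) for $S(\theta)\otimes S'(-\theta)$. It acts on the
subquotient $V_a$, where by uniqueness it is proportional to $K_W$. Hence the
ratio of the eigenvalues of $K_W$ on $\Lambda^0V$ and on $\Lambda^aV$ has a
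simple pole at $u=\kappa/2$. The same holds for $K_{W^\vee}$. These two poles
cancel the double zero.\finproof

\subsection{Fusion inequalities}

\begin{lemma}\label{ineq}
For $u$ on the centre line,
\begin{align*}
|F_a(u+\half)F_a(u-\half)|&\ge|F_{a-1}(u)F_{a+1}(u)|\qquad(1\le a<r),\\
|F_r(u+y_r)F_r(u-y_r)|&\ge|F_{r-1}(u+y')F_{r-1}(u-y')| .
\end{align*}
\end{lemma}
\proof By continuity we may take $u$ non-real. Consider the maps
\begin{gather*}
V_{a-1}\otimes V_{a+1}\to V_{a-1}\otimes V(-\tfrac a2)\otimes V_a(\half)
\to V_a(-\half)\otimes V_a(\half),\\
V_{r-1}(y')\otimes V_{r-1}(-y')\to
V_{r-1}(y')\otimes V(-\tfrac\kappa2)\otimes V(\tfrac\kappa2)\otimes V_{r-1}(-y')
\to V_r(-y_r)\otimes V_r(y_r).
\end{gather*}
The first arrow is a product of exchange operators in the first line, and the
insertion of $\iota$ in the second. The other arrows are quotient maps. The
composites are non-zero on antisymmetric tensors, hence injective by (Y2).

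They intertwine the four factors of (\ref{fus}), except for one scalar. The
inserted pair, at the points $v$ and $v+\kappa$, contributes the eigenvalue
$\omega(v)\omega(v+\kappa)$ of $\hat R(\kappa+2v)\hat R(\kappa-2v)$ on $\iota$.
This scalar is absorbed by the normalisation of the $F$'s. So it suffices to
prove that, on $\Psi$, the trace over $V_a(-y_a)\otimes V_a(y_a)$ is at least as
large in modulus as the trace over the submodule.

For the module $V_a(-y)\otimes V_a(y)$ define the endomorphism
\[
m_{ij}=\sum_l\langle\Psi|U_{il}\otimes U'_{jl}|\Psi\rangle .
\]
Its trace is the eigenvalue of the transfer matrix, if $\Psi$ has norm one. For
$y<y_a$, in an orthonormal basis,
$m_{ij}=\gamma\sum_l\tr(\Psi U_{il}\Psi U_{jl}^\dagger)$. This is $\gamma$ times
a Gram matrix, so the eigenvalues of $m$ lie on one ray from the origin. By
continuity this remains true at $y=y_a$. There $m$ preserves the submodule, and
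the trace over the submodule is the sum of some of these eigenvalues.\finproof

\noindent\textbf{Proof of proposition \ref{free}: }
By lemma \ref{nozero}, $g_a(u)=\half\log|F_a(u)F_a(\kappa-\bar u)|$ is
superharmonic on $\Sigma_a$. It has a finite limit at infinity, so it is bounded
below on each interior vertical line. By lemma \ref{ineq} it is bounded below on
$\partial\Sigma_a$. Its infimum $\mu_a$ is therefore finite, and the minimum
principle gives
\[
\mu_0=0,\qquad2\mu_a\ge\mu_{a-1}+\mu_{a+1}\quad(1\le a<r),\qquad\mu_r\ge\mu_{r-1}.
\]
The increments of $\mu$ decrease and the last one is non-negative. Hence
$\mu_1\ge0$, and $|F_1(\kappa/2)|\ge1$.\finproof

\section{Continuation in the boundary parameters}

In this section each $K$ comes with a function $\beta$, a product of factors
$\varphi_a^{\pm1}$ with $\Re a>0$, such that $D(u)=\beta(u)\beta(-u)$. Let
$\varrho_N$ be the spectral radius of $\bt(\kappa/2)$, where
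$\bt=t/(\omega\beta^+\beta^-)$. We call a pair $K^\pm$ \emph{saturated} if
$\varrho_N\ge1-N^{-c}$ for some $c>0$ and all large even $N$.

\subsection{The maximum principle}

Let $h\ge0$ be superharmonic on a domain with Green function $G$. The minimum
principle gives, for $\ell>0$,
\begin{equation}
\min_{G(\cdot,s_1)\ge\ell}h\ \le\ \frac{\ell\,h(s_0)}{\min(\ell,G(s_0,s_1))}.\label{H}
\end{equation}

\begin{lemma}\label{cont}
Let $K_s^\pm$ and $\beta_s=\beta_s^+\beta_s^-$ depend holomorphically on $s$, and
satisfy the assumptions of proposition \ref{upper} uniformly. Let $\bt$ act on a
finite-dimensional space independent of $s$. Suppose that $s$ ranges over one of
the following sets:
\begin{itemize}
\item[(i)] a bounded simply connected domain;
\item[(ii)] a half-plane $\Re s>\sigma$ together with $\infty$. In this case the
$K_s^\pm$ are assumed holomorphic, with the same bounds, in a full neighbourhood
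of $\infty$, and $\beta_s$ is $\beta_\infty$ times factors
$\varphi_{s+{\rm const}}$.
\end{itemize}
If the pair is saturated at $s_0$, then for any $s_1$ and $b>0$ there are points
$s$ within spherical distance $N^{-b}$ of $s_1$ at which
$\varrho_N\ge1-N^{-c'}$, for some $c'>0$. Near $s_1=\infty$, $\varrho_N$ is
computed with $\beta_\infty$.
\end{lemma}
\proof Take $c<1/9$. The function $\log\varrho_N$ is subharmonic \cite{Ves}. By
proposition \ref{upper}, $h=N^{-c}-\log\varrho_N$ is non-negative. If $s_0$ and
$s_1$ are finite, apply (\ref{H}) with $\ell$ of order $\log N$.

In case (ii) put $s_*=N^{c/2}$. On the disc $|s|>s_*/2$ about $\infty$ we have
\[
|1+\lambda^2/(s+{\rm const})^2|\le1+16\lambda^2/s_*^2 .
\]
So proposition \ref{upper} applies there with the varying factors replaced by
$\varphi_{s_*/4}$. Since $\varphi_a(\kappa/2)=1+O(a^{-2})$, the function
$h'=CN^{-c}-\log\varrho_N$, computed with $\beta_\infty$, is non-negative and
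superharmonic on this disc. Also $h-h'=O(N^{-c})$ for $|s-s_*|\le s_*/4$.

Between the latter set and $\infty$, the Green function of the disc is bounded
below. Between this set and a fixed point, the Green function of the half-plane
is at least of order $1/s_*$. Two applications of (\ref{H}), in either order,
give an error $O(s_*N^{-c}\log N)=O(N^{-c/2}\log N)$.\finproof

Every eigenvalue of a perturbation of a normal operator lies within the norm of
the perturbation of its spectrum. Therefore, \emph{if the pair at $s_1$ is
Hermitian, it is saturated}.

\subsection{Operator-valued reflection matrices}

\begin{lemma}\label{block}
Let $E$ be the projector on a real subspace $\CC^{n-p}$ of $V$, and let $B$ be an
$so(n-p)$-module. Put $Y=(2p-n)/4-\Omega$ on $B\otimes\CC^{n-p}$. Then
$K(u)=1+2uE(Y-u)^{-1}$ solves (\ref{RE}).
\end{lemma}
\proof For $p=0$, $K$ is the matrix $(Y+u)/(Y-u)$, and the statement is
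\cite[Theorem 3.3]{IMO}. In general it is an identity of formal series over the
enveloping algebra, so we may take $B$ finite-dimensional.

Let $p=2m$. Take the parabolic subalgebra with Levi factor $gl(m)\oplus so(n-p)$
and induce from $B$, with $gl(m)$ acting by $s$ times the trace. Consider the
solution with $p=0$ on the induced module. The operators in (\ref{RE}) commute
with $so(n)$. As in \cite{AS}, they descend to the coinvariants of the opposite
nilradical, which are $B\otimes V\otimes V$. There $\Omega$, acting on the first
$V$, becomes its Levi part minus
$\sum_\alpha(e_{-\alpha}^{(1)}+e_{-\alpha}^{(2)})e_\alpha^{(1)}$, summed over the
roots of the nilradical.

This operator is block triangular for $V=\CC^m\oplus\CC^{n-p}\oplus\CC^m$, with
off-diagonal blocks independent of $s$. Its diagonal blocks are $s+O(1)$,
$\Omega_B-m$ and $-s+O(1)$. As $s\to\infty$, the resolvent of $-n/4-\Omega$
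therefore tends to $E(Y-u)^{-1}$. The same holds for the second $V$. This proves
the lemma for even $p$.

Finally fix $n-p$ and $B$. After clearing denominators, each matrix element of
(\ref{RE}) is a polynomial in $p$, because the complementary indices enter only
through Kronecker symbols. It vanishes for large even $p$, hence for all
$p$.\finproof

Take now $p\in\{0,1\}$ and $0<2m<n-p$, and put $\xi=n/4-p/2-m$, assumed
non-zero. Let $B_s$ be the contragredient generalised Verma module of $so(n-p)$
with highest weight $s(\varepsilon_1+\cdots+\varepsilon_m)$. We realise it on
polynomials in the root coordinates $x$ of the big cell. The generators act by
first order differential operators, and
\begin{equation}
\Omega=\Omega^{(0)}+sJ(x),\label{Om}
\end{equation}
where $J(x)$ is a polynomial matrix and $J=J(0)$ is the grading element, with
eigenvalues $1,0,-1$. Make the monomials orthonormal. On polynomials of degree
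$O(N)$, the entries of $\Omega$ then have norm $O(N+|s|)$.

The module $B_s\otimes\CC^{n-p}$ has a three-step filtration, on whose quotients
$\Omega$ equals $s$, $-m$ and $-(s+n-p-m-1)$. Hence
$(Y-\xi_0)(Y-\xi_1)(Y-\xi_2)=0$, where
\[
\xi_0=-\xi,\qquad\xi_1=-(\xi+m+s),\qquad\xi_2=\kappa+\xi+s .
\]
Define
\begin{equation}
K_s(u)=\frac{\prod_i(1-u/\xi_i)}{1-4u/n}\,\big(1+2uE(Y-u)^{-1}\big),\qquad
\beta_s=\frac{\varphi_{|\xi|}\,\varphi_{\xi+m+s}\,\varphi_{\kappa+\xi+s}}{\varphi_{n/4}}.
\label{Ks}
\end{equation}

\begin{lemma}\label{verma}
$K_s$ is admissible, and holomorphic at $s=\infty$. After conjugation by
$|s|^{-\deg/2}$, where $\deg$ is the degree in $x$, it satisfies on polynomials
of degree $O(N)$
\begin{equation}
K_s(u)=\frac{1+u(1-2E_0)/\xi}{1-4u/n}+O(N^C|s|^{-1/2}),\label{lim}
\end{equation}
where $E_0$ projects on the kernel of $J$ in $\CC^{n-p}$.
\end{lemma}
\proof By the cubic identity, $\xi_1\xi_2(1-4u/n)K_s$ is a polynomial in $u$ and
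$s$, of degree at most two in $s$. Also $K_s(u)K_s(-u)=\beta_s(u)\beta_s(-u)$.
For the first sentence it remains to check (\ref{C}), and we may take $s$
generic.

The residue of (\ref{RE}) at $u-v=\kappa$ shows that
$\langle\iota|K_1(v+\kappa)R(2v+\kappa)K_2(v)$ is $\langle\iota|$ times an
operator on $B_s$. This operator commutes with $so(n-p)$, so it is a scalar.
Multiplying by $K_2(-v)$ gives (\ref{C}) with some scalar function in place of
$\rho$. To find it, apply a linear form on the symmetric traceless part which
kills $E$ but not $\Omega^2$. Such a form exists because $J(x)^2$ is not
constant. Since $\Omega$ is antisymmetric, the form maps $K_s(u)$ to a non-zero
multiple of $u/(u-n/4)$. This forces the scalar to be $\rho$.

After the conjugation, (\ref{Om}) gives $\Omega/s=J+O(N|s|^{-1/2})$. The spectral
projectors of $Y$ are quadratic in $Y/s$, and thus converge to those of $J$. This
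proves (\ref{lim}).\finproof

\subsection{Saturation for all boundaries}

An \emph{extra site} with parameter $\theta$ replaces $K/\beta$ by
$L(u+\theta)(K/\beta)L(u-\theta)$, where $L=\hat R$ or $L_S$. By (\ref{phi2}),
this amounts to dressing $K$ with polynomial Lax matrices and multiplying $\beta$
by $\prod_\pm\varphi_{1\pm\theta}\varphi_{\kappa\pm\theta}$ or by
$\prod_\pm\varphi_{n/4\pm\theta}$. The result is admissible. We require
$|\Re\theta|<1$ for a vector site and $|\Re\theta|<n/4$ for a spinor site. An
imaginary $\theta$ preserves Hermiticity.

\begin{proposition}\label{sat}
For any two boundary conditions not of type D2$'$,
$\liminf_{N\to\infty}\varrho_N\ge1$, where $N$ may have either parity.
\end{proposition}
\proof The free pair is saturated by proposition \ref{free}. We deform it in four
steps. Extra sites, once introduced, are kept until step 4.

\emph{Step 1 (odd $n$ only).} Add at each end two spinor sites with parameters
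$\pm(\kappa-1)/2$. By (Y1) they contain a vector site as a subquotient, so the
pair is saturated. By lemma \ref{cont}(i), move the outer parameter to $0$. Move
the inner one to $\half$ if this end is to become D3 of odd rank, and to $0$
otherwise. The resulting pair is Hermitian, hence saturated.

\emph{Step 2: D3.} We use (\ref{Ks}) at one end at a time, in two situations.
\begin{itemize}
\item[(a)] $\xi>0$ and $s_0=0$. The constants form a trivial submodule of $B_0$.
By (\ref{phi2}), $K_0/\beta_0$ restricts on it to the matrix $K/\beta$ of D3 with
$q=p$. The limit (\ref{lim}) is D3 with $q=p+2m$.
\item[(b)] $n$ is odd, $p=0$, $2m=n-1$ and $s_0=\half$. Then $\xi=-\kappa/2$, and
$S$ is a submodule of $B_{1/2}$. On $S\otimes V$ the eigenvalues of $Y$ are
$-n/4-\half$ and $\kappa/2$, and one finds
$K_{1/2}/\beta_{1/2}=L_S(u+\half)L_S(u-\half)$. This is the inner spinor site of
step 1. The limit (\ref{lim}) is D3 with $q=1$.
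\end{itemize}
All these matrices commute with one Cartan subalgebra, which contains $J$. Thus
$\bt$ preserves the subspace on which the total $J$, minus $ms$, is at least
$-N-C$. This subspace is finite-dimensional, is independent of $s$ and involves
polynomials of degree $O(N)$. For large $C$ it contains the chain built on the
submodule at $s_0$. The parameters of $\beta_s$ have positive real parts in a
half-plane containing $s_0$.

So lemma \ref{cont}(ii) carries saturation at $s_0$ to points with
$|s|\ge N^b$, for any $b$. There, by (\ref{lim}), $\bt(\kappa/2)$ is conjugate to
a perturbation of size $O(N^{C-b/2})$ of a Hermitian operator. The spectrum of
that operator is contained in the spectrum of the limiting chain. The limiting
pair is therefore saturated. Situation (a) with $p=0$ gives every even rank.
Situation (b), followed by (a) with $p=1$, gives every odd rank.

\emph{Step 3: D1, D2 and rotations.} With $s=\xi$, the families D1 and D2 are
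holomorphic at $\infty$ and equal to $1$ there. Lemma \ref{cont}(ii) applies in
$\Re\xi>\epsilon$ for D1 and in $\Re\xi>\kappa-1+\epsilon$ for D2, for any
$\epsilon>0$ and any $\Pi$. To put D3 in an arbitrary position, conjugate it by
$e^{sX}$, with $X$ real and antisymmetric, and use lemma \ref{cont}(i).

\emph{Step 4: removal of the extra sites.} For odd length, regard also one vector
site as an extra site. By lemma \ref{cont}(i), move the parameters of all extra
sites to a fixed value $i\tau$. As $\tau\to\infty$, the matrices
$L(\kappa/2\pm i\tau)$ tend to scalars of modulus one. By (\ref{rows}) and lemma
\ref{lines}, $\bt(\kappa/2)$ then tends in norm, uniformly in $N$ and up to a
phase, to the operator without extra sites. Let $N\to\infty$ and then
$\tau\to\infty$.\finproof

\section{Ground state}

\subsection{Energy and limit eigenvalues}

We have $P\hat R'(0)=e_\infty-(P-Q/\kappa)$. Using (\ref{abc}) at the $+$ end, one
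finds $t(0)=n$ and
\[
\frac{t'(0)}n=-2\sum_{j<N}\Big(P-\frac Q\kappa\Big)_{j,j+1}+2Ne_\infty
-\frac2n\Big(1-\frac1\kappa\Big)+(K^-)'(0)_1+(K^+)'(0)_N .
\]
The constants of section 2 satisfy $2\delta=g'(0)-\beta'(0)$ and
$e_s=-(1-1/\kappa)/n-\omega'(0)/2n$. Hence an eigenvalue $\Lambda_N$ of $t$ has
energy
\begin{equation}
E=Ne_\infty+e_s+\delta^++\delta^--\half f_N'(0),\qquad
f_N=\frac{\Lambda_N}{\omega\beta^+\beta^-}.\label{E}
\end{equation}

Consider numerical matrices $K^\pm$, whose parameters may be complex and may
converge with $N$. Their eigenvalues are uniformly bounded on compact subsets of
$\Sigma$ away from the poles, and the residues tend to zero. So every sequence
$\Lambda_N$ has a subsequence which converges to a function $\Lambda$,
holomorphic in the interior of $\Sigma$. We call $\Lambda$ a \emph{limit
eigenvalue}.

For a Hermitian pair the $t(u)$ form a commuting normal family, and they depend
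on the parameters in a Lipschitz way, uniformly in $N$. An approximate common
eigenvector of finitely many commuting normal operators yields a nearby joint
eigenvalue. We thus have:
\begin{itemize}
\item[(L)] On any finite set of points other than $(\kappa\pm1)/2$, a limit
eigenvalue of a pair at distance $\epsilon$ from a Hermitian pair is within
$O(\epsilon)$ of a limit eigenvalue of the Hermitian pair, taken along a
subsequence of the same lengths.
\end{itemize}

\begin{lemma}\label{local}
Let $\Lambda_N\to\Lambda$ for a Hermitian pair. Either $\Lambda=0$ and
$\Lambda_N'(0)\to-\infty$, or the convergence is uniform in a disc about $u=0$.
\end{lemma}
\proof The product $\hat R_{10}(\kappa)\hat R_{20}(0)=P_{20}Q_{12}$ vanishes on
$M$. Thus $t_M(v+\kappa/2)=O(2^{-N})$ in a small disc about $v=0$, where
(\ref{inv}) gives $f_N(v)f_N(-v)=1+O(2^{-N})$. So
$h_N=\half\log(f_N(v)/f_N(-v))=\log f_N+o(1)$ is holomorphic there. It is odd and
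real on the real axis. Hence $\Re h_N$ vanishes on the imaginary diameter, and it
is bounded above on the right half-disc.

Subtract $\Re h_N$ from a fixed multiple of the harmonic measure of the arc. This
gives a positive harmonic function on the half-disc which vanishes on the
diameter. By Harnack's inequality and reflection, its interior values are
comparable with its normal derivative at $0$. So the $h_N$ form a normal family
if $h_N'(0)$ stays bounded, and $\Re h_N\to-\infty$ if
$h_N'(0)\to-\infty$.\finproof

\begin{lemma}\label{either}
If one end is D2 with $\Re\xi>0$, $\Re\xi'>0$ and $\xi\ne\xi'$, every limit
eigenvalue satisfies $\Lambda(\xi)\Lambda(\xi')=0$.
\end{lemma}
\proof We may take it to be the $-$ end. If $e$ spans the image of $\Pi$, then
$k(\xi)\propto e\otimes\bar e$ and $k(\xi')\propto\bar e\otimes e$. In
$t(\xi)t(\xi')$, written as in (\ref{rows}), the two middle rows are at
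$\kappa-\xi=\xi'+1$ and $\xi'$. They act on $\bar e\otimes\bar e\in Z_0$. The
product is exponentially small by lemmas \ref{lines} and \ref{zero}.\finproof

By crossing, a limit eigenvalue is a holomorphic function of
$w=\sin(\pi u/\kappa)$ in $\Re w>0$. The reflection formula for $\Gamma$ gives
\[
\varphi_{-a}=\varphi_a\,b_a,\qquad b_a=\frac{\sin(\pi a/\kappa)-w}{\sin(\pi a/\kappa)+w}.
\]
For $0<\Re a<\kappa$, $b_ab_{\bar a}$ is a Blaschke product of the half-plane.

\subsection{Lower bound for the energy}

\begin{proposition}\label{low}
For any two boundary conditions, let $\Lambda_N\to\Lambda$. Then
$\liminf(-f_N'(0))\ge0$, with equality if and only if
$\Lambda=\omega\beta^+\beta^-$.
\end{proposition}
\proof By lemma \ref{local} we may assume uniform convergence near $0$. Let
$\beta^\circ$ be $\beta^+\beta^-$ with $\varphi_{\xi'}$ in place of
$\varphi_{-\xi'}$ at each D2$'$ end. The function
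$f^\circ=\Lambda/(\omega\beta^\circ)$ is real on the real axis, so
$|f^\circ|\le1$ by proposition \ref{upper}. By lemma \ref{either} and the Schwarz
lemma,
\[
f^\circ=\chi\prod b_a,\qquad|\chi|\le1,\qquad\chi(0)=1,
\]
with one factor $a\in\{\xi,\xi'\}$ for each D2$'$ end. If zeros from the two ends
coincide in $w$, perturb one $\xi$. By (L), $\Lambda$ is a limit of limit
eigenvalues of the perturbed pairs, and the factorisation passes to the limit.
Therefore
\[
\lim\,(-f_N'(0))=-\chi'(0)+\frac{2\pi}\kappa\sum
\Big(\frac1{\sin(\pi a/\kappa)}-\frac1{\sin(\pi\xi'/\kappa)}\Big).
\]
By Hopf's lemma, $-\chi'(0)>0$ unless $\chi=1$. Since $\xi<(\kappa-1)/2$, we have
$\sin(\pi\xi'/\kappa)=\sin(\pi(\xi+1)/\kappa)>\sin(\pi\xi/\kappa)$. So the limit
is non-negative, and it vanishes exactly when $\chi=1$ and each
$a=\xi'$.\finproof

\subsection{Existence of the minimal state}

\begin{proposition}\label{exist}
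For any two boundary conditions, every sequence of lengths $N\to\infty$ has a
subsequence along which $\omega\beta^+\beta^-$ is a limit eigenvalue.
\end{proposition}
\proof Suppose first that no end is D2$'$. Propositions \ref{upper} and
\ref{sat} give a limit $f$ of the $f_N$ with $|f|\le1$ and $|f(\kappa/2)|=1$. So
$f$ is constant, and $f=1$ by lemma \ref{local}.

Otherwise, at each D2$'$ end let $\xi(s)$ be an affine function of $s$. It equals
the given value at $s=0$ and a generic point of $(\kappa-1,\kappa)$ at $s=1$. Keep
$\beta=\varphi_\xi\varphi_{-\xi'}$ throughout. For an integer $l\ge1$ put
\[
X_s=\bt(\kappa/2)^l\prod\bt(\xi(s)),
\]
the product being over these ends. We work in a thin complex neighbourhood of
$[0,1]$. We remove from it the finitely many points where $X_s$ is undefined,
where $\xi=\xi'$, or where the values of $\sin(\pi\xi'/\kappa)$ at the two ends
coincide.

Consider a limit eigenvalue with $\Lambda(\xi)\ne0$ at each of these ends. By
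lemma \ref{either}, it vanishes at each $\xi'$ with $\Re\xi'>0$. Proposition
\ref{upper} and the Schwarz lemma then show that $f=\Lambda/(\omega\beta^+\beta^-)$
is holomorphic, with
\begin{equation}
|f(u)f(\bar u)|\le1.\label{ff}
\end{equation}
If $\Re\xi'=0$ in the limit, use $(1-\epsilon/\xi')\varphi_{\epsilon-\xi'}$ in
proposition \ref{upper} and let $\epsilon\to0$. For all other limit eigenvalues,
the eigenvalue of $X_s$ tends to zero. Thus for large $N$ the spectral radius of
$X_s$ is bounded, locally uniformly in $s$, by a constant independent of $l$. At
$s=1$ it is at least $1-o(1)$, by the case already treated.

Fix a small closed disc in the domain, near $s=0$. By (\ref{H}), for large $N$ it
contains a point at which the spectral radius is at least a constant $c>0$,
independent of $l$. We get a limit eigenvalue which satisfies (\ref{ff}) and
$|f(\kappa/2)|\ge(c/C)^{1/l}$. Let $l\to\infty$ along a diagonal subsequence. The
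holomorphic function $f(u)\overline{f(\bar u)}$ then attains modulus one at
$\kappa/2$, so it equals $1$. Hence $|\Lambda|=|\omega\beta^+\beta^-|$ on
$(0,\kappa)$, at some $s$ in the disc.

Finally let the disc shrink towards $0$ and use (L). The given pair has a real
limit eigenvalue with the same modulus as $\omega\beta^+\beta^-$ on $(0,\kappa)$.
Its sign is fixed by lemma \ref{local}.\finproof

\noindent\textbf{Proof of theorem \ref{main}: }
By (\ref{E}) and proposition \ref{low}, the lower limit of
$E_0(N)-Ne_\infty-e_s-\delta^+-\delta^-$ is non-negative. By proposition
\ref{exist} and lemma \ref{local}, its upper limit is non-positive. For ground
states we therefore have $f_N'(0)\to0$. By the equality case of proposition
\ref{low}, all their limit eigenvalues equal $\omega\beta^+\beta^-$.\finproof

\subsection{Comparison with the Bethe Ansatz}

The root densities of \cite[section 7]{A6} can be integrated against the
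one-particle energy. For D3 with a block of size $2m$ and $\xi=n/4-m$, and a node
$m$ which is not a spinor node, they give
\[
-\frac1\xi+\int_0^\infty\frac{\cosh((\kappa-m)x/2)}{\cosh(\kappa x/2)}\,
e^{-(2\xi+m)x/2}\,dx=\eta(n/4)-\eta(\xi).
\]
For $m<n/4$ this is our $\delta$. For $m>n/4$, theorem \ref{main} must be applied
to the complementary block. The true energy is then lower by
$\pi/(\kappa\sin(\pi|\xi|/\kappa))$, so the filled seas describe an excited state.

In the same way the densities reproduce $\delta$ for D1 with $\xi>0$, and for D2
when the parameter $\xi_1$ of \cite{A6} is our $\xi$. If instead
$0<\xi_n<\xi_1$, they give the state whose eigenvalue vanishes at the smaller
parameter, which is not the ground state.

The limit $\xi\to0$ of D2$'$ provides an independent check. The boundary spin
freezes, and leaves a chain of $N-1$ sites with boundary D2 at $\xi=\kappa$. One
should then have $\delta(\xi)+1/\xi\to\delta(\kappa)-e_\infty$. Both sides are
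indeed $\eta(1)+\eta(\kappa)$.

\section{Conclusion}

We have proved the bulk and surface terms of the ground state energy of the
$so(n)$ open chains, and the limit of the ground state eigenvalue, for every pair
of conjugates of the regular Hermitian diagonal reflection matrices. The zeros
left undetermined by the inversion relation are thereby fixed. In the
normalisation of definition \ref{list}, the only ones in the strip are those at
$\xi'$ and $\kappa-\xi'$ for a D2$'$ end.

Three questions are not settled here. For even $n$, the solutions D3 of odd rank
are not conjugate to diagonal solutions of \cite{A6}. The proof of proposition
\ref{low} applies to them, but gives only the lower bound for the energy.
Secondly, we have not treated the $sp(n)$ chain, whose ground state has a
different structure \cite{Ji}. Finally, a derivation of the boundary $S$ matrices
of \cite{A6} from the spectrum would require the energies of excited states at
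order $1/N$.

\end{document}
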